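\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Two-Way Jammers are Sufficiently Myopic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alice and Bob exchange messages by simultaneously transmitting real vectors of power $P$. A jammer, James, sees the whole of their sum without noise and then adds a vector of power $N$. The users share no key. Zhang, Vatedka and Jaggi found the capacity of this quadratically constrained two-way adversarial channel in the high-SNR regime, and left moderate SNR open.

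We determine the capacity for every ratio $P/N$ other than $3/2$. If $P/N>3/2$, both users can communicate simultaneously at any rate below $\frac12\log(\frac12+\frac PN)$, which is optimal. If $P/N<3/2$, neither can communicate at a positive rate. The capacity thus jumps from zero to half a bit. For unequal powers we determine all achievable pairs of positive rates, again except at one value of $N$. The codes are random subsets of a lattice, so that each user's codeword hides the other's. We analyze them by the double list-decoding method that Dey, Jaggi and Langberg developed for myopic adversaries. The result is tight because James becomes sufficiently myopic about one user at exactly the power at which he can no longer impersonate the other.
\end{abstract}

\section{Introduction}

Suppose that two users, Alice and Bob, talk to each other over a shared medium that a jammer, James, is trying to disrupt. Each user transmits a vector in $\R^n$ of power at most $P$, James transmits a vector of power at most $N$, and the users hear the sum of all three. Each user can subtract his or her own signal. The achievable rates therefore depend on $\SNR=P/N$ and on what James knows.

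The two extreme cases are classical. If James sees nothing, each direction is a Gaussian arbitrarily varying channel, with capacity $\frac12\log(1+\SNR)$ for $\SNR>1$ and zero otherwise \cite{CN}. If he sees the individual codewords, the question becomes the open problem of packing spheres on a sphere, and the capacity is zero for $\SNR<2$ \cite{Bla}. Between these lie the \emph{myopic} jammers of Sarwate \cite{Sar}, who see a noisy copy of the codeword. Dey, Jaggi and Langberg \cite{DJL} showed that such a jammer can be defeated without a key if his view leaves exponentially many codewords plausible. Whatever he does then harms only a small fraction of those codewords.

In a two-way system the natural assumption is that James hears the medium, that is, the sum $x_A+x_B$ of the two codewords. There is no noise in this observation. If he is myopic at all, it is because the codebooks make the sum ambiguous. Jaggi and Langberg \cite{JL} studied this situation over finite fields, and Zhang, Vatedka and Jaggi \cite{ZVJ} introduced the real, power-constrained version. The latter work proves the upper bound $\frac12\log(\frac12+\SNR)$ and shows that the capacity is zero for $\SNR<4/3$. It also constructs expurgated lattice codes that match the upper bound in the high-SNR regime. This left open the capacity at moderate SNR, and also the smallest SNR at which communication is possible.

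We answer both questions, and the answer is a dichotomy. For $\SNR>3/2$ the upper bound is achieved by deterministic codes. For $\SNR<3/2$ the capacity is zero, even if the encoders use private randomness. In particular, for $3/2<\SNR<2$ each user gets more than half a bit per symbol, although a jammer who saw the codewords separately could stop all communication. We then treat unequal powers. Table~\ref{tab} summarizes the results.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
James sees & Reference & Rate per user & Zero capacity\\
\hline\hline
nothing & \cite{CN} & $\frac12\log(1+\SNR)$ for $\SNR>1$ & $\SNR\le1$\\ \hline
$x_A$ and $x_B$ & \cite{Bla} & open (sphere packing) & $\SNR<2$\\ \hline
$x_A+x_B$ & \cite{ZVJ} & at most $\frac12\log(\frac12+\SNR)$, matched at high SNR & $\SNR<4/3$\\ \hline
$x_A+x_B$ & Theorem~\ref{th:equal} & $\frac12\log(\frac12+\SNR)$ for all $\SNR>3/2$ & $\SNR<3/2$\\ \hline
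\end{tabular}
\vspace{2mm}
\caption{Models and results for equal powers, without a shared key.}
\label{tab}
\end{table}

The closest earlier work is \cite{ZVJ}. We take from it the model, the idea of randomly thinning a lattice, and the form of both attacks in the converse. Our improved zero-capacity threshold comes from optimizing a coefficient in its symmetrization attack. Our main contribution is the achievability proof. It counts lattice points with no loss in the exponent, and it uses a decoder that resists impersonation up to the exact threshold. Its probabilistic core is the double list-decoding and grid argument of \cite{DJL}, applied to the set of decompositions of the observed sum.

Several other ingredients have a history. The method of \cite{DJL} was extended to one-way Gaussian channels in \cite{ZVJS}. Attacks that scale the signal and add noise go back to the study of correlated jamming \cite{Med}. Linear estimation before lattice decoding is due to Erez and Zamir \cite{EZ}. It yields the same expression $\frac12\log(\frac12+\SNR)$ for a different problem, two-way relaying \cite{WNPS}. Sums of lattice points were used for secrecy in \cite{HY}. Our counting lemma rests on the linear-independence argument of Zyablov and Pinsker \cite{ZP}; related bounds for lattices appear in \cite{ZV,ORW}.

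Section~\ref{sec:model} defines the channel and Section~\ref{sec:results} states the results. Achievability is proved in Section~\ref{sec:ach} and the converse in Section~\ref{sec:conv}.

\section{Model}
\label{sec:model}

The channel has three positive parameters $P_A$, $P_B$ and $N$. We write $\Sigma=P_A+P_B$. Norms are Euclidean and logarithms are to base $2$.

\noindent\textbf{The encoders:}
Alice and Bob hold independent messages $M_A$ and $M_B$, uniform on finite sets $\cM_A$ and $\cM_B$. They map them to vectors $X_A,X_B\in\R^n$ with $\|X_A\|^2\le nP_A$ and $\|X_B\|^2\le nP_B$. A code is \emph{deterministic} if these maps are functions, and \emph{stochastic} if each user may also use independent private randomness. There is no shared randomness, and codewords do not depend on received symbols.

\noindent\textbf{Channel to James:}
James knows the code and observes all of $z=X_A+X_B$. He chooses a vector $s$ with $\|s\|^2\le nN$ as a possibly randomized function of $z$.

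\noindent\textbf{Channel to the users:}
Both users receive $y=z+s$. Each estimates the other's message from $y$ and from his or her own message and randomness.

\noindent\textbf{Successful communication:}
The error of a code is the supremum, over James's strategies, of the probability that either estimate is wrong. A pair $(R_A,R_B)$ is achievable if there is a sequence of codes with error tending to zero, $\liminf\frac1n\log|\cM_A|\ge R_A$ and $\liminf\frac1n\log|\cM_B|\ge R_B$. The capacity region is the closure of the set of achievable pairs of nonnegative rates.

\section{Our results}
\label{sec:results}

We state the result for equal powers first, and then the two general theorems from which it follows.

\subsection{Equal powers}

\begin{theorem}
\label{th:equal}
Let $P_A=P_B=P$. If $P/N>3/2$, the capacity region is the square
\[
0\le R_A,R_B\le \tfrac12\log\left(\tfrac12+\tfrac PN\right).
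\]
If $P/N<3/2$, it is $\{(0,0)\}$. Both statements hold for deterministic codes and for stochastic codes.
\end{theorem}

\subsection{General powers}

Define
\[
C_A=\tfrac12\log\left(\frac{P_A}{N}+\frac{P_B}{\Sigma}\right),\qquad
N_A^*=\frac{P_A\Sigma}{\Sigma+P_A},
\]
and define $C_B$ and $N_B^*$ by exchanging $A$ and $B$.

\begin{theorem}
\label{th:ach}
If $N<\min\{N_A^*,N_B^*\}$, then every pair with $R_A<C_A$ and $R_B<C_B$ is achievable by deterministic codes with error $2^{-\Omega(n)}$.
\end{theorem}

\begin{theorem}
\label{th:conv}
Let $(R_A,R_B)$ be achievable by stochastic codes.
\begin{enumerate}
\item[(a)] If $N>N_A^*$, then $R_A=0$.
\item[(b)] If $N<\Sigma$, then $R_A\le C_A$.
\end{enumerate}
The same holds with $A$ and $B$ exchanged.
\end{theorem}

Part (b) is the upper bound of \cite{ZVJ}; we include a proof for completeness. For equal powers $N_A^*=N_B^*=2P/3$, so the two theorems give Theorem~\ref{th:equal}. In general they give the following.

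\begin{corollary}
If $N<\min\{N_A^*,N_B^*\}$, the capacity region is $[0,C_A]\times[0,C_B]$. If $N>\min\{N_A^*,N_B^*\}$, no achievable pair has both rates positive.
\end{corollary}

The bounds meet because of the identity
\begin{equation}
\label{eq:identity}
2^{2C_A}-\frac{\Sigma}{P_B}=P_A\left(\frac1N-\frac1{N_B^*}\right).
\end{equation}
For Gaussian inputs, the sum reveals $I_A=\frac12\log(\Sigma/P_B)$ bits per symbol about Alice's input. James is sufficiently myopic about Alice, in the sense of \cite{DJL}, when her rate exceeds $I_A$. By \eqref{eq:identity}, $C_A>I_A$ exactly when $N<N_B^*$. So James is sufficiently myopic about both users whenever he is too weak to impersonate either.

\section{Proof of Theorem~\ref{th:ach}}
\label{sec:ach}

\subsection{Proof sketch for Theorem~\ref{th:ach}}

For this sketch let the powers be equal and the rates be $R$. Write $x$ for Alice's codeword and $b$ for Bob's.

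With independent Gaussian codebooks, James could recover both codewords from their sum. So we draw both codebooks from one lattice. The $2^{2nR}$ pairs then have only about $2^{n(R+1/2)}$ sums, and a typical sum $z$ has about $2^{n(R-1/2)}$ equally likely decompositions. This number is exponential when $R>1/2$. The decompositions play the part of the oracle-given set in \cite{DJL}. For most of them, $x-b$ is nearly orthogonal to any vector that James has chosen.

Bob has two estimates of $x$. One is $y-b$, whose error $s$ has power $N$. The other is $b$ itself, whose error $b-x$ has power $2P$. The errors are nearly orthogonal, so a fixed weighted average has error power $r=(\frac1N+\frac1{2P})^{-1}$. The rate $\frac12\log(P/r)$ is the claimed capacity. Bob looks for a codeword that is close to this average \emph{and} nearly orthogonal to $b$.

Fix $z$ and $s$. Two counting statements limit the damage. First, each decomposition can be confused with only a few lattice points. These are rarely codewords, because we keep only an exponentially small random fraction of the lattice. Second, each lattice point can confuse only an exponentially small fraction of the decompositions. This second statement uses the orthogonality test, and it holds up to $N=2P/3$. Together they bound the number of harmed decompositions, with failure probability about $2^{-n^2}$ over the code. That is small enough for a union bound over all $z$ and a net of all $s$.

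\subsection{Achievability proof of Theorem~\ref{th:ach}}

Put $I_A=\frac12\log(\Sigma/P_B)$ and $I_B=\frac12\log(\Sigma/P_A)$. By \eqref{eq:identity} and its counterpart for $B$, we may increase the rates so that $I_A<R_A<C_A$ and $I_B<R_B<C_B$. The lower bounds allow us to fix $v$ with
\begin{equation}
\label{eq:v}
\Sigma\,2^{-2(R_A+R_B)}<v<\min\{P_A2^{-2R_A},\,P_B2^{-2R_B}\}.
\end{equation}
Throughout, $n$ is sufficiently large. Let $V$ be the volume of a ball of radius $\sqrt{nv}$ in $\R^n$, so that $|\log V|=O(n)$. We begin with a lattice that is nowhere much denser than average.

\begin{lemma}
\label{lem:lattice}
There is a lattice $\Lambda\subset\R^n$ of covolume at most $V$ such that, for all $0\le\rho\le2\Sigma$, every ball of radius $\sqrt{n\rho}$ contains at most
$2^{o(n)}\max\{1,(\rho/v)^{n/2}\}$
points of $\Lambda$. The $o(n)$ term is uniform in the center and in $\rho$.
\end{lemma}

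\begin{proof}
Take a prime $q\in[n^2,2n^2]$, and put $m=\lfloor\log_q(n^nV)\rfloor$ and $k=\lceil\sqrt n\rceil$. Let $H$ be uniform in $\mathbb F_q^{m\times n}$. Set $\Lambda_0=\{u\in\Z^n:Hu=0\bmod q\}$ and $\Lambda=\Lambda_0/n$. The covolume of $\Lambda$ is at most $q^mn^{-n}\le V$.

Consider a ball with center in $\Z^n$ and radius at most $n\sqrt{2n\Sigma}+\sqrt n$. This radius is less than $q/2$, so the integer points of the ball are distinct modulo $q$. Let $J$ be their number, let $L$ be the number lying in $\Lambda_0$, and put $\mu=q^{-m}J$. Then
\[
\E L^k=\sum_{u_1,\dots,u_k}q^{-m\cdot\mathrm{rank}(u_1,\dots,u_k)}\le(q^k+\mu)^k,
\]
where ranks are over $\mathbb F_q$. Indeed, given $u_1,\dots,u_{j-1}$, at most $q^k$ choices of $u_j$ leave the rank unchanged, and every other choice contributes a factor $q^{-m}$. By Markov's inequality, $L>q^{2k}(q^k+\mu)$ with probability at most $q^{-2k^2}\le q^{-2n}$. Up to translation by $q\Z^n\subseteq\Lambda_0$ there are $q^n$ centers. For each center the balls give $O(n^3)$ different sets of integer points. Hence some $H$ satisfies $L\le q^{2k}(q^k+\mu)$ for all these balls. Fix such an $H$.

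After scaling by $n$, any ball of radius $\sqrt{n\rho}$ lies in a ball with integer center and radius $n\sqrt{n\rho}+\sqrt n/2$. The unit cubes centered at the integer points of that ball lie in a ball of radius $n\sqrt{n\rho}+\sqrt n$. Therefore
\[
\mu\le q^{-m}n^nV\left(\frac{\sqrt\rho+1/n}{\sqrt v}\right)^n\le q\,e^{1/\sqrt v}\max\{1,(\rho/v)^{n/2}\}.
\]
Since $q^{3k}=2^{o(n)}$, the lemma follows.
\end{proof}

\begin{corollary}
\label{cor:cap}
Let $c,t\in\R^n$ with $\|t\|^2\le nM$, and let $\rho\le2\Sigma$ and $\eta>0$. Any translate of $\Lambda$ has at most
\[
2^{o(n)}\max\left\{1,\left(\frac{(\rho-\eta^2/M)_+}{v}\right)^{n/2}\right\}
\]
points $x$ with $\|x-c\|^2\le n\rho$ and $|\ip{x-c}{t}|>\eta n$.
\end{corollary}

\begin{proof}
Put $h=\eta\sqrt{n/M}$. For such a point, one of the unit vectors $e=\pm t/\|t\|$ has $\ip{x-c}{e}\ge h$. Then $\|x-c-he\|^2\le n\rho-h^2$. Apply Lemma~\ref{lem:lattice} to these two balls.
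\end{proof}

\emph{Code construction:}
The shell $\{x:nP_A-1\le\|x\|^2\le nP_A\}$ has volume $\Omega((P_A/v)^{n/2}V)$. By averaging over translates, some translate of $\Lambda$ meets it in a set $L_A$ with $|L_A|=\Omega((P_A/v)^{n/2})$. By Lemma~\ref{lem:lattice}, also $|L_A|\le2^{o(n)}(P_A/v)^{n/2}$. Define $L_B$ in the same way. Put
\[
\pi_A=2^{nR_A}(v/P_A)^{n/2},\qquad \pi_B=2^{nR_B}(v/P_B)^{n/2}.
\]
Both numbers are exponentially small by \eqref{eq:v}. Place each point of $L_A$ in the codebook $\cC_A$ with probability $\pi_A$, and each point of $L_B$ in $\cC_B$ with probability $\pi_B$, all independently. With probability tending to one,
\begin{equation}
\label{eq:size}
|\cC_A|=\Omega(2^{nR_A}),\qquad|\cC_B|=\Omega(2^{nR_B}).
\end{equation}

\emph{Encoding:} Messages are identified with codewords. Alice sends a uniform $x\in\cC_A$ and Bob sends a uniform $b\in\cC_B$.

\emph{Decoding:} We describe and analyze Bob's decoder. Alice's is symmetric. Define
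\begin{gather*}
Q=\frac{P_AP_B}{\Sigma},\qquad U=\frac{P_A\Sigma}{P_B},\qquad T=P_A+\frac{P_A^2}{\Sigma},\qquad\gamma=\frac{U}{U+N},\\
r=\gamma^2N+(1-\gamma)^2U=\frac{UN}{U+N},\qquad\Delta=2\gamma\left(P_A-\sqrt{TN}\right).
\end{gather*}
We have $P_A/r=2^{2C_A}$. Also $\Delta>0$, because $N<N_A^*=P_A^2/T$. Fix $\xi>0$ with
\begin{equation}
\label{eq:xi}
3\xi<\Delta,\qquad R_A<\tfrac12\log\frac{P_A}{r+2\xi}.
\end{equation}
We will choose three further small positive constants in the order $\eta$, $\sigma$, $\tau$, with $\tau\le\eta$. The constants implied by $O(\eta)$ and $O(\tau)$ do not depend on them. Bob computes
\[
\hat x=\gamma(y-b)+(1-\gamma)\frac{P_A}{P_B}\,b .
\]
He outputs $x'\in\cC_A$ if it is the unique codeword with
\begin{equation}
\label{eq:test}
\|x'-\hat x\|^2\le n(r+\xi)\quad\text{and}\quad|\ip{x'}{b}|\le\tau n.
\end{equation}
If there is no unique such codeword, he declares an error.

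Call a pair $(x,b)\in L_A\times L_B$ \emph{typical} if $|\ip xb|\le\tau n$.

\begin{lemma}
\label{lem:typ}
For each $\tau>0$ there is $c>0$ such that, with probability tending to one, at most $2^{n(R_A+R_B-c)}$ pairs in $\cC_A\times\cC_B$ are not typical.
\end{lemma}

\begin{proof}
Apply Corollary~\ref{cor:cap} with center $0$ and $t=b$, and recall that $P_A>v$. For some $c>0$, each $b\in L_B$ belongs to at most $2^{-3cn}(P_A/v)^{n/2}$ atypical pairs. The expected number of atypical pairs of codewords is therefore at most $2^{n(R_A+R_B-2c)}$. Markov's inequality completes the proof.
\end{proof}

We now pass to James's point of view. For $z\in\R^n$ let
\[
F_z=\{x\in L_A:\ z-x\in L_B\text{ and }(x,z-x)\text{ is typical}\}.
\]
This set does not depend on the random selection of codewords. For $x\in F_z$ write
\[
b=z-x,\qquad w=x-\frac{P_A}{\Sigma}z=\frac{P_Bx-P_Ab}{\Sigma}.
\]
Expanding the inner products gives
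\begin{equation}
\label{eq:norms}
\|z\|^2=n(\Sigma+O(\tau)),\qquad\|w\|^2=n(Q+O(\tau)),\qquad|\ip wz|=O(\tau)n.
\end{equation}
Since $(P_A/P_B)b=x-(\Sigma/P_B)w$, Bob's estimate under the attack $s$ is
\begin{equation}
\label{eq:xhat}
\hat x(x,s)=x+\gamma s-(1-\gamma)\frac{\Sigma}{P_B}w=\frac{P_A}{\Sigma}z+\gamma s+\lambda w,\qquad\text{where }\lambda=1-(1-\gamma)\frac{\Sigma}{P_B}.
\end{equation}

The next lemma says that Bob can be misled only if $w$ is correlated with the attack or with the competing codeword.

\begin{lemma}
\label{lem:geom}
Let $x\in F_z$, $\|s\|^2\le nN$ and $|\ip ws|\le\eta n$.
\begin{enumerate}
\item[(a)] $\|\hat x(x,s)-x\|^2\le n(r+O(\eta))$.
\item[(b)] If $x'\in L_A$ satisfies $|\ip{x'}b|\le\tau n$ and $|\ip{x'}w|\le\eta n$, then $\|\hat x(x,s)-x'\|^2\ge n(r+\Delta-O(\eta))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $(\Sigma/P_B)^2Q=U$. By \eqref{eq:norms} and the first expression in \eqref{eq:xhat}, the squared distance in (a) is at most $n(\gamma^2N+(1-\gamma)^2U+O(\eta))$, as claimed.

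For (b), the identity $b+w=(P_B/\Sigma)z$ gives $|\ip{x'}z|=O(\eta)n$. Hence $t=x'-(P_A/\Sigma)z$ satisfies $\|t\|^2=n(T+O(\eta))$ and $|\ip tw|=O(\eta)n$. By \eqref{eq:xhat}, $\hat x(x,s)-x'=(\gamma s-t)+\lambda w$. Since $T>P_A>N$, the triangle inequality gives
\[
\|\hat x(x,s)-x'\|^2\ge\|\gamma s-t\|^2+\lambda^2\|w\|^2-O(\eta)n\ge n\left((\sqrt T-\gamma\sqrt N)^2+\lambda^2Q-O(\eta)\right).
\]
Now $\lambda^2Q=Q-2(1-\gamma)P_A+(1-\gamma)^2U$ and $T+Q=2P_A$. Therefore
\[
(\sqrt T-\gamma\sqrt N)^2+\lambda^2Q=2\gamma P_A-2\gamma\sqrt{TN}+\gamma^2N+(1-\gamma)^2U=\Delta+r.\qedhere
\]
\end{proof}

Let $\mathcal N$ be an $\eta\sqrt n$-net of the ball $\{s:\|s\|^2\le nN\}$, contained in that ball, with $|\mathcal N|\le(1+2\sqrt N/\eta)^n$. Fix $z$ and $s_0\in\mathcal N$. Call $x\in F_z$ \emph{aligned} if $|\ip w{s_0}|>\eta n$. For $x\in F_z$ not aligned and $x'\in L_A\setminus\{x\}$, draw an edge $x\to x'$ if
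\[
\|x'-\hat x(x,s_0)\|^2\le n(r+2\xi)\quad\text{and}\quad|\ip{x'}{z-x}|\le\tau n.
\]
Call $x\in F_z$ \emph{active} if $x\in\cC_A$ and $z-x\in\cC_B$. Call it \emph{bad} if it is active and either is aligned or has an edge to a member of $\cC_A$.

We fix $\eta$ so small that the following two observations hold.
\begin{enumerate}
\item[O.1] If $x$ is active and not bad, and $\|s-s_0\|\le\eta\sqrt n$, then Bob outputs $x$ when the users send $(x,z-x)$ and James adds $s$. Indeed, $\hat x(x,s)$ is within $\eta\sqrt n$ of $\hat x(x,s_0)$. So $x$ passes \eqref{eq:test} by Lemma~\ref{lem:geom}(a), and any other codeword that passed would receive an edge from $x$.
\item[O.2] Every edge $x\to x'$ has $|\ip w{x'}|>\eta n$. This follows from Lemma~\ref{lem:geom}(b) and $3\xi<\Delta$.
\end{enumerate}

Put
\[
D=(Q/v)^{n/2},\qquad K=\pi_A\pi_BD=2^{n(R_A+R_B)}(v/\Sigma)^{n/2}.
\]
These are the nominal numbers of points and of active points in $F_z$. By \eqref{eq:v}, $K$ is exponentially large, and hence so is $D$. This is where we use that James is sufficiently myopic.

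\begin{lemma}
\label{lem:count}
The constants $\sigma$ and $\tau$ can be chosen so that $K\ge2^{5\sigma n}$ and the following hold for all $z$ and $s_0$.
\begin{enumerate}
\item[(a)] At most $2^{\sigma n}(\Sigma/v)^{n/2}$ of the sets $F_z$ are nonempty, and each has at most $2^{\sigma n}D$ points.
\item[(b)] At most $2^{-4\sigma n}D$ points of $F_z$ are aligned.
\item[(c)] Every in-degree is at most $2^{-4\sigma n}D$.
\item[(d)] Every out-degree is at most $2^{-5\sigma n}/\pi_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lattice}, $\pi_A$ times any out-degree is at most
\[
2^{o(n)}\max\left\{\pi_A,\ 2^{nR_A}\left(\frac{r+2\xi}{P_A}\right)^{n/2}\right\}.
\]
This is exponentially small by \eqref{eq:v} and \eqref{eq:xi}. Choose $\sigma$ so small that (d) holds, that $K\ge2^{5\sigma n}$, and that
\[
\max\left\{1,\left(\frac{(Q-\eta^2/(2P_A))_+}{v}\right)^{n/2}\right\}\le2^{-5\sigma n}D.
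\]
None of these requirements involves $\tau$.

For small $\tau$, \eqref{eq:norms} places $F_z$ in the ball with center $(P_A/\Sigma)z$ and squared radius $n(Q+\eta^2/(2P_A))$. Both $s_0$ and every $x'\in L_A$ have squared norm at most $nP_A$. Apply Corollary~\ref{cor:cap} with $M=P_A$. Taking $t=s_0$ gives (b). Taking $t=x'$ and using O.2 gives (c).

All sums $z$ lie in one translate of $\Lambda$. So, after decreasing $\tau$ if necessary, (a) follows from \eqref{eq:norms} and Lemma~\ref{lem:lattice}.
\end{proof}

We use the Chernoff bound in the following form. If $W$ is a sum of independent random variables with values in $[0,d]$, and $\E W\le\mu$, then
\begin{equation}
\label{eq:chernoff}
\Pr[W>6\mu+n^2d]\le2^{-n^2}.
\end{equation}
The next lemma is the double list-decoding step. As in \cite{DJL}, a point can be both confused and confusing, and the two roles must be separated. We do so with a binary labeling, in place of the square grid used there.

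\begin{lemma}
\label{lem:double}
With probability tending to one, for all $z$ and all $s_0\in\mathcal N$, at most $2^{-3\sigma n}K$ points of $F_z$ are bad.
\end{lemma}

\begin{proof}
Fix $z$ and $s_0$. The points of $F_z$ are active independently, each with probability $\pi_A\pi_B$. By Lemma~\ref{lem:count}(b) and \eqref{eq:chernoff}, at most $6\cdot2^{-4\sigma n}K+n^2$ aligned points are active, except with probability $2^{-n^2}$.

Give the points of $L_A$ distinct binary labels of length $\ell=O(n)$. Each coordinate and bit value defines a subset $G\subseteq L_A$, consisting of the points whose label has that value in that coordinate. For any $x\ne x'$, one of these $2\ell$ subsets contains $x'$ but not $x$. Fix one subset $G$. There are two steps.

1. Reveal $\cC_A\cap G$, and let $W$ be the sum of the in-degrees of its members. By Lemma~\ref{lem:count}(a) and (d),
\[
\E W\le\pi_A\cdot2^{\sigma n}D\cdot2^{-5\sigma n}/\pi_A=2^{-4\sigma n}D.
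\]
By Lemma~\ref{lem:count}(c), each term of $W$ is at most $2^{-4\sigma n}D$. So \eqref{eq:chernoff} gives $W\le(6+n^2)2^{-4\sigma n}D$, except with probability $2^{-n^2}$.

2. At most $W$ points of $F_z\setminus G$ have an edge into $\cC_A\cap G$. Conditioned on $\cC_A\cap G$, these points are still active independently with probability $\pi_A\pi_B$. If the bound of step 1 holds, then at most $6(6+n^2)2^{-4\sigma n}K+n^2$ of them are active, except with probability $2^{-n^2}$.

Every bad point that is not aligned is counted in step 2 for some $G$. Since $2^{-4\sigma n}K\ge1$, the number of bad points is $O(n^3)2^{-4\sigma n}K\le2^{-3\sigma n}K$, except with probability $(4\ell+1)2^{-n^2}$. There are only $2^{O(n)}$ pairs $(z,s_0)$ with $F_z$ nonempty, so a union bound proves the lemma.
\end{proof}

Fix codebooks that satisfy \eqref{eq:size}, the conclusions of Lemmas~\ref{lem:typ} and~\ref{lem:double}, and the corresponding conclusions for Alice's decoder. A randomized strategy for James is a mixture of deterministic ones, so suppose he adds $s(z)$ on seeing $z$. Let $s_0(z)$ be a nearest point of $\mathcal N$. By O.1, Bob errs on a pair $(x,b)$ only if the pair is atypical or $x$ is bad for $(z,s_0(z))$, where $z=x+b$. The number of such pairs is at most
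\[
2^{n(R_A+R_B-c)}+2^{\sigma n}(\Sigma/v)^{n/2}\cdot2^{-3\sigma n}K=2^{n(R_A+R_B)}\left(2^{-cn}+2^{-2\sigma n}\right).
\]
By \eqref{eq:size}, Bob's error probability is $2^{-\Omega(n)}$, uniformly over James's strategies. The same holds for Alice. This proves Theorem~\ref{th:ach}.

\begin{remark}
The proof treats the two receivers separately. It therefore also applies if James may send a different vector of power $N$ to each of them.
\end{remark}

\section{The converse and the proof of Theorem~\ref{th:conv}}
\label{sec:conv}

\subsection{Intuition for the attacks}

In both attacks James subtracts a fraction $\alpha$ of what he hears, which leaves $(1-\alpha)X_A$ of Alice's signal. In the first attack he adds $(1-\alpha)X'$, where $X'$ is another codeword of Alice. Bob then cannot tell $X_A$ from $X'$. If the three codewords are orthogonal, the attack needs power $\alpha^2\Sigma+(1-\alpha)^2P_A$, whose minimum over $\alpha$ is $N_A^*$. For equal powers, $\alpha=1/2$ gives the threshold $3P/4$ of \cite{ZVJ}, while the optimal $\alpha=1/3$ gives $2P/3$. In the second attack he spends his remaining power on Gaussian noise.

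Codewords of an arbitrary code need not be nearly orthogonal. We arrange this by conditioning on an event of constant probability and subtracting the conditional means.

\subsection{Proof of Theorem~\ref{th:conv}}

The following lemma is a standard energy-increment argument.

\begin{lemma}
\label{lem:cond}
For $0<\delta\le\Sigma$ there is $p_0>0$, depending only on $\delta$ and $\Sigma$, with the following property. For every $n$ and every random vector $X\in\R^n$ with $\|X\|^2\le n\Sigma$, there is a set $E$ with $\Pr[X\in E]\ge p_0$ such that $\mathrm{Var}(\ip Xe\mid X\in E)\le\delta n$ for all unit vectors $e$.
\end{lemma}

\begin{proof}
Start with $E=\R^n$. Work conditionally on $X\in E$, and let $m$ be the mean of $X$. Suppose that $W=\ip{X-m}e$ has $\E W^2>\delta n$ for some unit vector $e$. Since $|W|\le2\sqrt{n\Sigma}$ and $\E W=0$, the positive and negative parts of $W$ both have expectation at least $h=\delta\sqrt n/(4\sqrt\Sigma)$.

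Split $E$ into the parts where $W\ge0$ and where $W<0$. Their conditional probabilities $p_\pm$ are at least $\delta/(8\Sigma)$, and their conditional means $m_\pm$ satisfy $\|m_\pm-m\|\ge h$. Hence
\[
p_+\|m_+\|^2+p_-\|m_-\|^2\ge\|m\|^2+h^2.
\]
Replace $E$ by a part whose mean has squared norm at least $\|m\|^2+h^2$, and repeat. The squared norm of a mean never exceeds $n\Sigma$, so the process stops within $16\Sigma^2/\delta^2$ steps. We may take $p_0=(\delta/(8\Sigma))^{16\Sigma^2/\delta^2}$.
\end{proof}

Take a sequence of stochastic codes with error $\varepsilon_n\to0$ that achieves $(R_A,R_B)$, and suppose $R_A>0$. Fix a small $\eta>0$. Apply Lemma~\ref{lem:cond} with $\delta=\eta^3$ to $X_A$ and to $X_B$, obtaining sets $E_A$ and $E_B$. Let $\Pr^*$ denote probability conditioned on $X_A\in E_A$ and $X_B\in E_B$. Under $\Pr^*$:
\begin{itemize}
\item the two users are still independent;
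\item every strategy of James causes error at most $\varepsilon_n/p_0^2$;
\item each value of $M_A$ has probability at most $1/(p_0|\cM_A|)$.
\end{itemize}

Let $m_A$ and $m_B$ be the conditional means of the codewords. Let $(M',X')$ be an independent sample from the conditional law of $(M_A,X_A)$. James can compute the means and draw this sample, since he knows the code. Put
\[
Y_A=X_A-m_A,\qquad Y'=X'-m_A,\qquad Y_B=X_B-m_B.
\]
By Lemma~\ref{lem:cond} and independence, each of
\[
\ip{Y_A}{Y'},\quad\ip{Y_A}{Y_B},\quad\ip{Y'}{Y_B},\quad\ip{Y_A}{m_A},\quad\ip{Y'}{m_A},\quad\ip{Y_B}{m_B}
\]
has second moment at most $\eta^3n^2\Sigma$. Let $\cG$ be the event that all six have absolute value at most $\eta n$. Then $\Pr^*[\cG]\ge1-6\Sigma\eta$. On $\cG$,
\[
\|Y_A\|^2=\|X_A\|^2-\|m_A\|^2-2\ip{Y_A}{m_A}\le n(P_A+2\eta),
\]
and similarly $\|Y'\|^2\le n(P_A+2\eta)$ and $\|Y_B\|^2\le n(P_B+2\eta)$. In both attacks below, James sends $0$ whenever the prescribed vector violates his power constraint.

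\emph{Part (a):} Let $N>N_A^*$ and $\alpha=P_A/(\Sigma+P_A)$. James uses
\[
s=-\alpha(z-m_A-m_B)+(1-\alpha)Y'=-\alpha(Y_A+Y_B)+(1-\alpha)Y'.
\]
On $\cG$, and for small $\eta$,
\[
\|s\|^2\le n\left(\alpha^2\Sigma+(1-\alpha)^2P_A+O(\eta)\right)=n(N_A^*+O(\eta))\le nN.
\]
So on $\cG$ Bob receives
\[
y=m_A+m_B+(1-\alpha)(Y_A+Y'+Y_B).
\]
Exchanging $(M_A,X_A)$ with $(M',X')$ preserves the joint law, the event $\cG$, the vector $y$ on $\cG$, and Bob's own data. Hence, on $\cG\cap\{M_A\ne M'\}$, Bob is as likely to output $M'$ as $M_A$. His error under $\Pr^*$ is therefore at least
\[
\frac12\left(1-6\Sigma\eta-\frac1{p_0|\cM_A|}\right).
\]
For small $\eta$ and large $n$ this exceeds $1/4$, which contradicts $\varepsilon_n/p_0^2\to0$. Thus $R_A=0$.

\emph{Part (b):} Let $N<\Sigma$ and $\alpha=N/\Sigma$. Fix $\nu$ with $0<\nu<N-\alpha^2\Sigma=N(1-\alpha)$. James uses
\[
s=-\alpha(z-m_A-m_B)+g,
\]
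where $g$ has i.i.d.\ centered Gaussian entries of variance $\nu$. On $\cG$ we have $\|Y_A+Y_B\|^2\le n(\Sigma+6\eta)$. So, for $\eta$ small in terms of $\nu$, the power constraint holds with probability at least $1-6\Sigma\eta-o(1)$.

Consider the channel in which this $s$ is always added, whatever its norm. Its output is
\[
y=m_A+m_B+(1-\alpha)(Y_A+Y_B)+g,
\]
and Bob's decoder has error at most $6\Sigma\eta+o(1)$ on it under $\Pr^*$. Given Bob's own data, $y$ is equivalent to $(1-\alpha)Y_A+g$. Under $\Pr^*$ we also have $\E\|Y_A\|^2\le nP_A$ and $H(M_A)\ge\log(p_0|\cM_A|)$. Fano's inequality and the capacity formula for the Gaussian channel give
\[
(1-6\Sigma\eta)R_A\le\tfrac12\log\left(1+\frac{(1-\alpha)^2P_A}{\nu}\right).
\]
Let $\eta\to0$, and then let $\nu\to N(1-\alpha)$. The right side tends to $\frac12\log(1+P_A/N-P_A/\Sigma)=C_A$. This proves Theorem~\ref{th:conv}.

\section{Conclusions}

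We determined all achievable pairs of positive rates for the quadratically constrained two-way adversarial channel, except at one value of the jammer's power. Below that value, the users' codewords hide each other well enough that James can do no better than to attenuate the sum and add Gaussian noise. Above it, he can impersonate at least one user.

Our results do not cover the boundary $N=\min\{N_A^*,N_B^*\}$, which is $\SNR=3/2$ for equal powers. When the powers differ and $N$ lies between the two thresholds, the weaker user cannot communicate, and we do not determine the best rate of the stronger user alone. Finally, our codes are not explicit, and it remains open whether the same rates can be reached with efficient encoding and decoding.

\end{document}
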